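\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}

\begin{document}

\title{Potential Embeddings of Abelian Groups:\\
Chains, Cofinal Types and Absolute Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eklof and Shelah showed that among any $\kappa(\omega)$ abelian groups, one embeds in another in a generic extension. For every cardinal $\chi$ we find the exact number of groups needed to guarantee a chain of $\chi$ groups under such embeddings. We also show that every family of groups, whatever its size, is a union of fewer than $\kappa(\omega)$ directed subfamilies, each having the cofinal type of a product of fewer than $\kappa(\omega)$ regular cardinals. Finally, we characterize the quasi-orders which can be realized absolutely by homomorphisms of abelian groups.
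\end{abstract}

\section{Introduction}

Eklof and Shelah \cite{ES}, studying a question of Nadel, discovered a bound on the size of absolutely rigid systems of abelian groups. Write $A\preceq B$, and say that $A$ \emph{potentially embeds} in $B$, if in some generic extension of the universe $V$ there is a one-one homomorphism $A\to B$. Throughout, $\kappa$ denotes $\kappa(\omega)$, the least cardinal satisfying $\kappa\to(\omega)^{<\omega}_2$. We assume that it exists; it is then strongly inaccessible. Theorem 1 of \cite{ES}, derived from Shelah's work on labeled trees \cite{Sh}, says that in any family $\{A_\nu:\nu<\kappa\}$ there are $\nu\ne\mu$ with $A_\nu\preceq A_\mu$.

The existence proofs in \cite{ES} have a gap, and we make no use of them. G\"obel and Shelah \cite{GS} proved that the bound is sharp by constructing absolute fully rigid systems in every infinite cardinality below $\kappa$; see also \cite{FG}. Their systems show that $\preceq$ is subject to no restriction on fewer than $\kappa$ groups. Here we ask what it can look like on larger families.

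We begin by replacing the pair $A_\nu\preceq A_\mu$ with a chain of any prescribed size. Call an infinite cardinal $\lambda$ \emph{closed} if $\mu^\theta<\lambda$ for all $\mu<\lambda$ and $\theta<\kappa$. The least closed cardinal is $\kappa$. For a cardinal $\chi\ge2$ put
\[
r(\chi)=\begin{cases}
\kappa&\text{if }\chi\le\kappa,\\
\chi&\text{if $\chi>\kappa$ and both $\chi$ and $\cf\chi$ are closed},\\
\chi^+&\text{if $\chi>\kappa$ is closed and $\cf\chi$ is not},\\
(\chi^{<\kappa})^+&\text{if $\chi>\kappa$ is not closed}.
\end{cases}
\]
Sets and cardinalities are those of $V$ unless we say otherwise.

\begin{theorem}\label{main1}
Let $\chi\ge2$ be a cardinal.

{\rm(a)} For every family $\{A_\nu:\nu<r(\chi)\}$ of abelian groups there is $X\subseteq r(\chi)$ of cardinality $\chi$ such that $A_\nu\preceq A_\mu$ for all $\nu<\mu$ in $X$. If $\chi$ is closed and regular, $X$ can be taken stationary in $\chi$.

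{\rm(b)} For every $\lambda<r(\chi)$ there is a family of $\lambda$ non-zero torsion-free groups such that any $\chi$ of them include two, $A$ and $B$, with $\Hom(A,B)=0=\Hom(B,A)$ in every generic extension.
\end{theorem}

The case $\chi=2$ is the result of \cite{ES} and \cite{GS}. The case $\chi=\kappa$ shows that the hypothesis of Eklof and Shelah already gives a chain of full size. For $\chi<\kappa$, and for closed regular $\chi>\kappa$, one can obtain (a) by combining their theorem with partition theorems of Erd\H{o}s and Rado \cite{ER}. That method fails at $\kappa$, which is not weakly compact. The new parts of Theorem \ref{main1} are this case, the singular cases, and the optimality above $\kappa$.

The next theorem has no hypothesis on the size of the family. A quasi-order is \emph{$\kappa$-directed} if each subset of size $<\kappa$ has an upper bound in it. Two directed quasi-orders have the same \emph{cofinal type} (are Tukey equivalent) if in each direction there is a map under which preimages of bounded sets are bounded. Products are ordered coordinatewise, and the empty product is a point.

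\begin{theorem}\label{main2}
Every set of abelian groups is the union of fewer than $\kappa$ subsets which are $\kappa$-directed under $\preceq$. Every $\kappa$-directed set of abelian groups has the cofinal type of $\prod\fb$ for some set $\fb$ of fewer than $\kappa$ regular cardinals $\ge\kappa$. Conversely, every disjoint union of fewer than $\kappa$ such products is isomorphic to a set of torsion-free groups ordered by $\preceq$.
\end{theorem}

This also contains the theorem of Eklof and Shelah, since the directed subsets of an antichain are singletons. It is modeled on two facts about partial orders without infinite antichains. They are finite unions of directed sets, which goes back to \cite{ET}; and the directed ones have the cofinal type of a finite product of regular cardinals, which is due to Pouzet (see \cite{MP}). Our products can be infinite, and the proof uses some of Shelah's pcf theory.

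Both theorems rest on a description of all the quasi-orders that occur. If $c:P^{<\omega}\to2$, call a sequence $\langle p_n:n<\omega\rangle$ in $P$ \emph{$c$-invariant} if
\[
c(p_0,\dots,p_n)=c(p_1,\dots,p_{n+1})\quad\text{for all }n.
\]
Call a quasi-order $P$ \emph{tame} if there is a $c$, called a \emph{witness}, such that every $c$-invariant sequence has $p_0\le p_1$. For an antichain this is a form of Silver's criterion \cite{Si} for $|P|<\kappa$.

\begin{theorem}\label{main3}
For a quasi-order $P$ of any cardinality the following are equivalent.

{\rm(i)} There are abelian groups $A_p$ $(p\in P)$ such that $A_p\preceq A_q$ if and only if $p\le q$.

{\rm(ii)} There are non-zero torsion-free groups $A_p$ $(p\in P)$ such that $A_p\subseteq A_q$ if $p\le q$, and $\Hom(A_p,A_q)=0$ in every generic extension if $p\nleq q$.

{\rm(iii)} $P$ is tame.
\end{theorem}

One may also ask for the embeddings along a chain to commute. Say that a family $\{A_\nu:\nu<\kappa\}$ \emph{yields an ascending union of length $\alpha$} if, in some generic extension, there are distinct indices $\nu_\xi$ $(\xi<\alpha)$ and groups $B_\xi\cong A_{\nu_\xi}$ with $B_\xi\subseteq B_\zeta$ for $\xi<\zeta$. Length $\omega$ is always possible, by Theorem \ref{main1}. Beyond that, the size of the groups matters.

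\begin{theorem}\label{main4}
{\rm(a)} Every family of $\kappa$ abelian groups, each of cardinality $<\kappa$, yields an ascending union of length $\kappa$.

{\rm(b)} There is a family of $\kappa$ torsion-free groups of cardinality $\kappa$ which yields no ascending union of length $\omega+1$.
\end{theorem}

The proofs of the positive results apply unchanged to structures in any countable language. Adding predicates for the definable relations, we can therefore make all the embeddings in them elementary, and in particular pure.

\section{Embeddings in generic extensions}

For finite tuples $\bar a$ from $A$ and $\bar b$ from $B$, write $(A,\bar a)\preceq(B,\bar b)$ if in some generic extension there is an embedding $A\to B$ taking $\bar a$ to $\bar b$. We write $H$ for $(H(\Theta),\in)$, where $\Theta$ is a regular cardinal sufficiently large for the objects under discussion. We need the following form of a standard absoluteness lemma.

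\begin{lemma}\label{abs}
{\rm(a)} If $(A,\bar a)\preceq(B,\bar b)$, then an embedding showing this exists in every generic extension in which $A$ is countable. In particular, $\preceq$ is transitive.

{\rm(b)} If $A,B\in M\prec H$ and $g:A\cap M\to B\cap M$ is an embedding, then $(A,\bar a)\preceq(B,g\bar a)$ for every tuple $\bar a$ from $A\cap M$.
\end{lemma}

\begin{proof}
Let $R_0$ consist of the pairs $(\bar a,\bar b)$ of tuples with the same quantifier-free type. Let $R_{\alpha+1}$ consist of those $(\bar a,\bar b)\in R_\alpha$ such that for each $a\in A$ there is $b\in B$ with $(\bar aa,\bar bb)\in R_\alpha$. Take intersections at limits, and let $R_\infty$ be the eventual value. If $f:A\to B$ is an embedding in a generic extension, then by induction all the pairs $(\bar a,f\bar a)$ lie in every $R_\alpha$. Conversely, once $A$ is countable, a pair in $R_\infty$ can be extended to an embedding one element at a time. This proves (a).

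If (b) fails, choose $\bar a$ from $A\cap M$ with $(\bar a,g\bar a)\in R_\alpha\setminus R_{\alpha+1}$ and $\alpha$ as small as possible. Then $\alpha\in M$, so there is $a\in A\cap M$ such that $(\bar aa,(g\bar a)b)\notin R_\alpha$ for all $b\in B$. Taking $b=g(a)$ contradicts the choice of $\alpha$.
\end{proof}

\section{Quasi-orders and shifts}

A \emph{shift over $x$} is a pair $(M,j)$, where $x\in M\prec H$ and $j:M\to M$ is an elementary embedding with $j(x)=x$. Since the ordinals of $M$ are well-ordered, $j(\alpha)\ge\alpha$ for each of them. The technique of shifting indiscernibles comes from Silver \cite{Si}, to whom Lemma \ref{crit} is essentially due. It is used to obtain generic embeddings in \cite{GiS} and \cite{W}, and a proof of the Eklof--Shelah theorem by indiscernibles is attributed in \cite{ES} to Schimmerling.

\begin{lemma}\label{shift}
If $c$ is a witness for $P$, then $p\le j(p)$ for every shift $(M,j)$ over $(P,c)$ and every $p\in P\cap M$. Conversely, if for some $x$ and $H$ all shifts over $(P,x)$ have this property, then $P$ is tame.
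\end{lemma}

\begin{proof}
For the first assertion, $\langle j^n(p):n<\omega\rangle$ is $c$-invariant. For the second, expand $H$ by a constant for $(P,x)$ and by Skolem functions. List all formulas of the expanded language as $\varphi_n$ $(n<\omega)$, with the free variables of $\varphi_n$ among $v_0,\dots,v_n$. Let $c(p_0,\dots,p_n)$ be the truth value of $\varphi_n[p_0,\dots,p_n]$. If $\langle p_n:n<\omega\rangle$ is $c$-invariant, then the rule
\[
j(t(p_0,\dots,p_n))=t(p_1,\dots,p_{n+1})\qquad(t\text{ a term})
\]
defines a shift over $(P,x)$ on the Skolem hull of the $p_n$. Hence $p_0\le j(p_0)=p_1$.
\end{proof}

Fix $\vec f=\langle f_\gamma:\gamma<\kappa\rangle$, where $f_\gamma:[\gamma]^{<\omega}\to2$ has no infinite homogeneous set.

\begin{lemma}\label{crit}
{\rm(a)} For every $x$, some shift over $x$ moves an ordinal below $\kappa$.

{\rm(b)} If a shift $(M,j)$ over $\vec f$ fixes $\gamma\in M\cap\kappa$, then it fixes every element of $M\cap\gamma$.
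\end{lemma}

\begin{proof}
(a) Color increasing tuples from $\kappa$ by truth values, as in the last proof. A homogeneous set of order type $\omega$ gives a strictly increasing invariant sequence, and hence the shift.

(b) Otherwise let $\delta_0<\gamma$ be the least ordinal moved. The ordinals $\delta_n=j^n(\delta_0)$ increase and lie below $\gamma$. For finite $a\subseteq\omega$ put $\delta_a=\{\delta_n:n\in a\}$ and $a+m=\{n+m:n\in a\}$. We have
\[
f_\gamma(u\cup\delta_{a+m})=f_\gamma(u\cup\delta_{a+m+1})\quad\text{for all finite }u\subseteq\delta_m .
\]
Indeed, for $m=0$ this statement holds in $M$, because $j$ fixes every such $u\in M$; now apply $j^m$. Every $n$-element subset of $\omega$ is obtained from $\{0,\dots,n-1\}$ by repeatedly adding $1$ to all members of a final segment. So $\{\delta_n:n<\omega\}$ is homogeneous for $f_\gamma$, a contradiction.
\end{proof}

Quasi-order the power set $\mathcal P(P)$ by declaring $X\le Y$ if each element of $X$ is below some element of $Y$.

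\begin{lemma}\label{tame}
The following quasi-orders are tame:

{\rm(a)} any set of groups, or of groups with distinguished finite tuples, under $\preceq$;

{\rm(b)} any ordinal;

{\rm(c)} any product or disjoint union of fewer than $\kappa$ tame quasi-orders;

{\rm(d)} $\mathcal P(P)$, if $P$ is tame;

{\rm(e)} any set $I$ with the relation $g(i)\le g(i')$, where $g$ maps $I$ into a tame quasi-order.
\end{lemma}

\begin{proof}
For (e), compose a witness with $g$. For the rest use Lemma \ref{shift}. A shift embeds $A\cap M$ in $j(A)\cap M$, so (a) follows from Lemma \ref{abs}(b). Part (b) holds because $\alpha\le j(\alpha)$.

For (c), take a shift over $\vec f$ and the sequence $\langle(P_i,c_i):i<\theta\rangle$ of quasi-orders and witnesses. By Lemma \ref{crit}(b) it fixes each $i\in M\cap\theta$, so $p\le j(p)$ for $p\in P_i\cap M$. This settles the disjoint union. If $g\in M\cap\prod_iP_i$, we get $g(i)\le j(g)(i)$ for all $i\in M\cap\theta$, and hence for all $i<\theta$ by elementarity.

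For (d), take a shift over $P$ and a witness, and let $X\in M\cap\mathcal P(P)$. Each $p\in X\cap M$ satisfies $p\le j(p)\in j(X)$, so $X\le j(X)$ by elementarity.
\end{proof}

In particular, (i) implies (iii) in Theorem \ref{main3}.

\section{A bound on the size of families without chains}

This section is devoted to Theorem \ref{main1}(a), which we prove for an arbitrary sequence $\langle p_\alpha\rangle$ in a tame quasi-order $P$. Write $\beta\tle\alpha$ for $p_\beta\le p_\alpha$. A set $X$ of indices is \emph{ascending} if $\beta\tle\alpha$ for all $\beta<\alpha$ in $X$, and \emph{bad} if this holds for no $\beta<\alpha$ in $X$.

\begin{lemma}\label{chain}
Every sequence of length $\kappa$ in a tame quasi-order has a stationary ascending set.
\end{lemma}

\begin{proof}
For $\delta<\kappa$, let $\alpha\sim_\delta\beta$ mean that $\alpha$ and $\beta$ have the same $\tle$-predecessors in $\delta$. This relation has fewer than $\kappa$ classes. Put
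\[
S_\delta=\{\alpha<\kappa:\beta\tle\alpha\text{ whenever }\beta<\alpha\text{ and }\beta\sim_\delta\alpha\}.
\]
Each $\sim_\delta$-class meets $S_\delta$ in an ascending set, so it suffices to show that some $S_\delta$ is stationary. Otherwise choose clubs $C_\delta$ disjoint from $S_\delta$, and let $C$ be their diagonal intersection. Take a shift $(M,j)$ which moves an ordinal below $\kappa$ and fixes $P$, a witness, $\vec f$, $\langle p_\alpha\rangle$ and $\langle C_\delta\rangle$. Let $\delta_0$ be the least ordinal moved, $\delta_1=j(\delta_0)$ and $\delta_2=j(\delta_1)$.

If $\delta_0\notin C$, then $\gamma=\sup(C\cap\delta_0)$ is less than $\delta_0$ and so is fixed. The next element of $C$ after $\gamma$ is then a fixed ordinal between $\delta_0$ and $\kappa$, contrary to Lemma \ref{crit}(b). So $\delta_0\in C$. Hence $\delta_1\in C$, and $\delta_1\in C_{\delta_0}$.

We reach a contradiction by showing that $\delta_1\in S_{\delta_0}$. For $\gamma\in M\cap\delta_0$ we have $\gamma\tle\delta_0$ if and only if $\gamma\tle\delta_1$. By elementarity $\delta_0\sim_{\delta_0}\delta_1$, and applying $j$ gives $\delta_1\sim_{\delta_1}\delta_2$. Now let $\beta\in M\cap\delta_1$ and $\beta\sim_{\delta_0}\delta_1$. Then
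\[
j(\beta)\sim_{\delta_1}\delta_2\sim_{\delta_1}\delta_1 .
\]
Since $\beta<\delta_1$, and $\beta\tle j(\beta)$ by Lemma \ref{shift}, it follows that $\beta\tle\delta_1$. By elementarity $\delta_1\in S_{\delta_0}$.
\end{proof}

This settles all $\chi\le\kappa$. It also shows that every subset $W$ of a tame quasi-order has a \emph{basis}, by which we mean a set $B\subseteq W$ of size $<\kappa$ such that each element of $W$ is above an element of $B$. For otherwise we could choose $\kappa$ elements of $W$ in turn, none above an earlier one.

For larger $\chi$ we use a well-known fact:
\begin{equation}\label{arith}
\text{if $\mu\ge\kappa$, then $\mu^{<\kappa}=\mu^\theta$ for some $\theta<\kappa$.}
\end{equation}
To see this, note that the least $\nu$ with $\nu^\theta\ge\mu$ is a non-increasing function of $\theta$, and so is constant for all large $\theta<\kappa$. For these $\theta$ we have $\mu^\theta=\nu^\theta$, $\nu\ge\kappa$, and $\sigma^\theta<\nu$ for all $\sigma<\nu$. So $\nu^\theta$ is $\nu$ or $\nu^{\cf\nu}$ \cite[Theorem 5.20]{J}, and (\ref{arith}) follows. Consequently $(\mu^{<\kappa})^{<\kappa}=\mu^{<\kappa}$, the cardinal $(\mu^{<\kappa})^+$ is closed, and $\mu^{<\kappa}<\lambda$ whenever $\lambda>\mu$ is closed. It therefore remains to prove three statements about $\lambda>\kappa$.

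\begin{quote}
(I) If $\lambda$ is closed and regular, a sequence of length $\lambda$ has a stationary ascending set.

(II) If $\lambda$ is singular and both $\lambda$ and $\cf\lambda$ are closed, a sequence of length $\lambda$ has an ascending set of size $\lambda$.

(III) If $\lambda$ is closed, a sequence of length $\lambda^+$ has an ascending set of size $\lambda$.
\end{quote}

\begin{center}\textbf{Proof of (I)}\end{center}

This is the usual proof of the Erd\H{o}s--Rado theorem. For $\alpha<\lambda$ of cofinality $\kappa$, choose a maximal $B_\alpha\subseteq\alpha$ such that $B_\alpha\cup\{\alpha\}$ is bad. By Lemma \ref{chain}, $|B_\alpha|<\kappa$, so $B_\alpha$ is bounded in $\alpha$. By Fodor's lemma and the closedness of $\lambda$, $B_\alpha$ has a constant value $B$ on a stationary set $X$. If $\beta<\alpha$ are in $X$, then $B\cup\{\beta\}$ and $B\cup\{\alpha\}$ are bad but $B\cup\{\beta,\alpha\}$ is not. So $\beta\tle\alpha$.

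\begin{center}\textbf{Proof of (II)}\end{center}

Let $\rho=\cf\lambda$. Choose closed regular cardinals $\lambda_i$ $(i<\rho)$, cofinal in $\lambda$, with $\lambda_i>\kappa+\sup_{k<i}\lambda_k$. By (I) there are unbounded ascending sets $X_i\subseteq\lambda_i$. Put $Y_i=\{p_\alpha:\alpha\in X_i\}$. Since $\rho$ is closed and $\mathcal P(P)$ is tame, Lemma \ref{chain} or (I) gives an unbounded $I\subseteq\rho$ with $Y_k\le Y_i$ for all $k<i$ in $I$.

Let $i\in I$. The set $\bigcup_{k\in I\cap i}X_k$ is bounded in $\lambda_i$, and each of its elements is $\tle$-below an element of $X_i$. As $\lambda_i$ is regular, some non-empty final segment $X_i'$ of $X_i$ lies above this whole set, both for $<$ and for $\tle$. Then $\bigcup_{i\in I}X_i'$ is ascending and has size $\lambda$.

\begin{center}\textbf{Proof of (III)}\end{center}

We define increasing sets $Z_\xi\subseteq\lambda^+$ $(\xi<\lambda)$ with $|Z_\xi|\le(|\xi|+\kappa)^{<\kappa}<\lambda$. Start with $Z_0=\emptyset$ and take unions at limits. Given $Z_\xi$, divide the ordinals of $\lambda^+$ lying above all of $Z_\xi$ into classes according to their sets of $\tle$-predecessors in $Z_\xi$. Such a set of predecessors is determined by a basis of its complement in $Z_\xi$, so there are at most $(|Z_\xi|+\kappa)^{<\kappa}$ classes. Form $Z_{\xi+1}$ by adding to $Z_\xi$ a basis of each class.

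Choose $\alpha<\lambda^+$ above all the $Z_\xi$. For each $\xi$, choose $\beta_\xi\tle\alpha$ in the basis of the class of $\alpha$ at stage $\xi$. If $\eta<\xi$, then $\beta_\eta\in Z_\xi$ and $\beta_\eta\tle\alpha$. Hence $\beta_\eta<\beta_\xi$ and $\beta_\eta\tle\beta_\xi$. This finishes the proof of Theorem \ref{main1}(a).

\section{Cofinal types}

We now prove the first two assertions of Theorem \ref{main2}, again for an arbitrary non-empty tame quasi-order $P$.

\begin{lemma}\label{dir}
$P$ is the union of fewer than $\kappa$ subsets which are $\kappa$-directed.
\end{lemma}

\begin{proof}
Suppose not. Take $N\prec H$ of cardinality $\kappa$, closed under sequences of length $<\kappa$, with $P\in N$ and $\kappa+1\subseteq N$. List the $\kappa$-directed subsets of $P$ belonging to $N$ as $D_\beta$ $(\beta<\kappa)$. By elementarity we can choose $p_\alpha\in(P\cap N)\setminus\bigcup_{\beta\le\alpha}D_\beta$ for each $\alpha<\kappa$. Let $X\subseteq\kappa$ be unbounded and ascending, and put
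\[
I=\{p\in P\cap N:p\le p_\alpha\text{ for some }\alpha\in X\}.
\]
Let $B$ be a basis of $(P\cap N)\setminus I$, and let $D$ be the set of elements of $P$ which are above no element of $B$. Then $D\in N$ and $D\cap N=I$. A subset of $D$ of size $<\kappa$ which belongs to $N$ is contained in $I$, and so has an upper bound in $I$. By elementarity $D$ is $\kappa$-directed. Thus $D=D_\beta$ for some $\beta$, although $p_\alpha\in D$ for all $\alpha\in X$. This is a contradiction.
\end{proof}

The letters $\fa,\fc,\fd$ will denote sets of fewer than $\kappa$ regular cardinals $\ge\kappa$. Let $\mathcal B$ be the set of subsets of $P$ having an upper bound in $P$, ordered by inclusion.

\begin{lemma}\label{cover}
There are sets $\fa_i$ and order-preserving maps $F_i:\prod\fa_i\to\mathcal B$ $(i<\kappa)$ such that every element of $P$ belongs to some $F_i(f)$.
\end{lemma}

\begin{proof}
Enumerate $P$ as $\{p_\alpha:\alpha<\lambda\}$ and define $\tle$ as before. Let $B_\alpha$ be a basis of $\{\beta<\alpha:\beta\ntrianglelefteq\alpha\}$. Let $K_\alpha$ be the least set which contains $\alpha$ and includes $B_\beta$ whenever it contains $\beta$. Then $|K_\alpha|<\kappa$ and $\max K_\alpha=\alpha$. Let $e_\alpha$ be the increasing enumeration of $K_\alpha$. Call $\alpha$ and $\alpha'$ \emph{similar} if there is an increasing bijection $\varphi:K_\alpha\to K_{\alpha'}$ with $\varphi[B_\beta]=B_{\varphi(\beta)}$ for all $\beta\in K_\alpha$. There are at most $\kappa$ similarity classes. We claim:
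\begin{equation}\label{mono}
\text{if $\alpha,\alpha'$ are similar and $e_\alpha\le e_{\alpha'}$ coordinatewise, then $\alpha\tle\alpha'$.}
\end{equation}
The hypothesis says that $\beta\le\varphi(\beta)$ for all $\beta\in K_\alpha$. Suppose that $\beta$ is least with $\beta\ntrianglelefteq\varphi(\beta)$. Then $\beta<\varphi(\beta)$, so some element of $B_{\varphi(\beta)}$ is $\tle$-below $\beta$. That element is $\varphi(\gamma)$ for some $\gamma\in B_\beta$. Since $\gamma<\beta$, we get $\gamma\tle\varphi(\gamma)\tle\beta$, contrary to the definition of $B_\beta$. So $\beta\tle\varphi(\beta)$ for all $\beta\in K_\alpha$, and $\beta=\alpha$ gives (\ref{mono}).

For $\alpha$ in a given similarity class, the $e_\alpha$ have a common domain $\theta<\kappa$, and so lie in the tame order $\lambda^\theta$. By Lemma \ref{dir}, the class is a union of fewer than $\kappa$ sets $S$ such that $\{e_\alpha:\alpha\in S\}$ is $\kappa$-directed. It suffices to find one map $F$ for each such $S$.

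For $\xi<\theta$ put $O_\xi=\{e_\alpha(\xi):\alpha\in S\}$. Let $L$ be the set of $\xi$ for which $O_\xi$ has no maximum. For $\xi\in L$ the cofinality $\lambda_\xi$ of $O_\xi$ is at least $\kappa$; choose an increasing cofinal map $h_\xi:\lambda_\xi\to O_\xi$. Put $\fa=\{\lambda_\xi:\xi\in L\}$, and for $f\in\prod\fa$ put
\[
F(f)=\{p_\alpha:\alpha\in S\text{ and }e_\alpha(\xi)\le h_\xi(f(\lambda_\xi))\text{ for all }\xi\in L\}.
\]
Then $F$ preserves order, and its values cover $\{p_\alpha:\alpha\in S\}$ because $\theta<\kappa$. Given $f$, directedness provides $\alpha'\in S$ with $e_{\alpha'}(\xi)\ge h_\xi(f(\lambda_\xi))$ for $\xi\in L$ and $e_{\alpha'}(\xi)=\max O_\xi$ for $\xi\notin L$. By (\ref{mono}), $p_{\alpha'}$ bounds $F(f)$.
\end{proof}

For the rest of this section assume that $P$ is $\kappa$-directed, so that $\mathcal B$ is closed under unions of fewer than $\kappa$ sets. Let $\fb$ be the set of infinite regular $\lambda$ for which there is an increasing sequence $\langle E^\lambda_\alpha:\alpha<\lambda\rangle$ in $\mathcal B$ whose union is unbounded, and fix such sequences. All members of $\fb$ are at least $\kappa$. We shall show that $P$ has the cofinal type of $\prod\fb$.

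First, $|\fb|<\kappa$. Otherwise Lemma \ref{chain}, applied in $\mathcal P(\mathcal P(P))$, gives $\lambda<\mu$ in $\fb$ such that for each $\alpha<\lambda$ there is $\beta<\mu$ with $E^\lambda_\alpha\le E^\mu_\beta$. As $\mu$ is regular, one $\beta$ serves for all $\alpha$. A bound for $E^\mu_\beta$ then bounds $\bigcup_\alpha E^\lambda_\alpha$, which is impossible.

Next, for $y\in\prod\fb$ let $u(y)$ be an upper bound of $\bigcup_{\lambda\in\fb}E^\lambda_{y(\lambda)}$. If $u(y)\le p$, then $y(\lambda)$ is less than the first $\alpha$ such that $p$ does not bound $E^\lambda_\alpha$. So preimages of bounded sets under $u$ are bounded.

For the other direction, recall that $\pcf(\fc)$ is the set of cofinalities of the ultraproducts $\prod\fc/U$, where $U$ is an ultrafilter on $\fc$. We use the following theorem of Shelah (\cite{Sh2}, or \cite[Chapter 24]{J}).

\begin{quote}
If $\fc$ is a non-empty set of infinite regular cardinals and $2^{|\fc|}<\min\fc$, then $\pcf(\fc)$ has a largest element $\lambda$. Moreover, there is a sequence $\langle g_\alpha:\alpha<\lambda\rangle$ which is increasing and cofinal in $\prod\fc$ modulo the ideal $J=\{\fd\subseteq\fc:\pcf(\fd)\subseteq\lambda\}$.
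\end{quote}

\begin{lemma}\label{bounded}
If $\pcf(\fc)\cap\fb=\emptyset$ and $G:\prod\fc\to\mathcal B$ preserves order, then the union of all the values of $G$ is bounded.
\end{lemma}

\begin{proof}
This is trivial for $\fc=\emptyset$. Otherwise use induction on $\lambda=\max\pcf(\fc)$, with $g_\alpha$ and $J$ as above. For $\fd\in J$, the set
\[
E_{\alpha,\fd}=\bigcup\{G(g):g\le g_\alpha\text{ on }\fc\setminus\fd\}
\]
is bounded, by the inductive hypothesis for the map $h\mapsto G(h\cup g_\alpha{\restriction}(\fc\setminus\fd))$ on $\prod\fd$. As $|J|<\kappa$, the sets $E_\alpha=\bigcup_{\fd\in J}E_{\alpha,\fd}$ are bounded. They increase with $\alpha$, and each value of $G$ is contained in one of them. Their union is bounded because $\lambda\notin\fb$.
\end{proof}

Take $\fa_i$ and $F_i$ from Lemma \ref{cover}. Whenever $\fc\subseteq\fa_i$ and $\lambda\in\pcf(\fc)$, an ultraproduct of cofinality $\lambda$ provides an order-preserving map $\tau_{\fc,\lambda}:\prod\fc\to\lambda$ with unbounded range. For $y\in\prod\fb$ let $Y_i(y)$ be the set of $f\in\prod\fa_i$ such that
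\[
\tau_{\fc,\lambda}(f{\restriction}\fc)\le y(\lambda)\quad\text{for all }\fc\subseteq\fa_i\text{ and }\lambda\in\pcf(\fc)\cap\fb .
\]
Since $\fa_i$ has fewer than $\kappa$ subsets, every $f\in\prod\fa_i$ lies in some $Y_i(y)$.

We claim that $U_i(y)=\bigcup\{F_i(f):f\in Y_i(y)\}$ is bounded. By Lemma \ref{dir}, applied to $Y_i(y)$, it is enough to bound $\bigcup\{F_i(f):f\in Y\}$ for each $\kappa$-directed $Y\subseteq Y_i(y)$. Let $\fc$ be the set of $\mu\in\fa_i$ such that $\{f(\mu):f\in Y\}$ is unbounded in $\mu$, and let $g\in\prod(\fa_i\setminus\fc)$ bound $Y$ in the other coordinates. By directedness, $\{f{\restriction}\fc:f\in Y\}$ is cofinal in $\prod\fc$. So every $\tau_{\fc,\lambda}$ is unbounded on this set, and the definition of $Y_i(y)$ forces $\pcf(\fc)\cap\fb=\emptyset$. Lemma \ref{bounded}, for the map $h\mapsto F_i(h\cup g)$, now proves the claim.

For each $p\in P$ choose $i_p<\kappa$ and $y_p\in\prod\fb$ with $p\in U_{i_p}(y_p)$. If $\kappa\in\fb$, increase $y_p$ so that $y_p(\kappa)\ge i_p$. Fix $y\in\prod\fb$ and consider $\{p:y_p\le y\}$. If $\kappa\in\fb$, this set is contained in the bounded set $\bigcup_{i\le y(\kappa)}U_i(y)$. If $\kappa\notin\fb$, it is contained in $\bigcup_{i<\kappa}U_i(y)$, which is bounded because its partial unions form an increasing $\kappa$-sequence in $\mathcal B$. So preimages of bounded sets under $p\mapsto y_p$ are bounded, as required.

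The last assertion of Theorem \ref{main2} follows from Lemma \ref{tame}(b),(c) and Theorem \ref{main3}, to which we now turn.

\section{Existence theorem}

Here we finish the proofs of Theorems \ref{main3} and \ref{main1}. We code labeled trees in groups by infinite divisibility, and recover maps of trees from supports. The method is that of \cite{ES} and \cite{GS}; see also \cite{SU}.

A \emph{labeled tree} will be a non-empty set $T$ of finite sequences, closed under initial segments, with a map $\ell:T\to\omega$. Write $|s|$ for the length of $s$ and $s^-$ for its immediate predecessor. Fix pairwise distinct primes $\pi_{n,l}$ and $\sigma_n$ $(n,l<\omega)$. In the $\mathbb Q$-vector space with basis $\{e_s:s\in T\}$, let $G(T)$ be the subgroup generated by the elements
\[
\pi_{|s|,\ell(s)}^{-k}\,e_s\quad(s\in T,\ k<\omega),\qquad
\sigma_{|s|}^{-k}(e_s-e_{s^-})\quad(\emptyset\ne s\in T,\ k<\omega).
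\]
Let $h:G(T)\to G(T')$ be a homomorphism, in $V$ or in a generic extension. Write $s\to_ht$ if $e_t$ has a non-zero coefficient in $h(e_s)$.

\begin{lemma}\label{tree}
Suppose that $s\to_ht$.

{\rm(a)} $s$ and $t$ have the same length and the same label.

{\rm(b)} For every immediate successor $s'$ of $s$ there is an immediate successor $t'$ of $t$ with $s'\to_ht'$.
\end{lemma}

\begin{proof}
Let $\pi$ be one of our primes. Suppose that a linear functional $\psi$ is integral on the basis and vanishes on the generators of $G(T')$ associated with $\pi$. Then $\psi$ maps $G(T')$ into the localization $\mathbb Z_{(\pi)}$. So it vanishes on every element which is divisible in $G(T')$ by all powers of $\pi$.

Let $\psi_t$ give the coefficient of $e_t$. If (a) failed, this remark with $\pi=\pi_{|s|,\ell(s)}$ would give $\psi_t(h(e_s))=0$. For (b), take $\pi=\sigma_{|s|+1}$ and $\psi=\psi_t+\sum_{t'}\psi_{t'}$, where $t'$ runs over the immediate successors of $t$. We get $\psi(h(e_{s'}))=\psi(h(e_s))$. By (a), this reads $\sum_{t'}\psi_{t'}(h(e_{s'}))=\psi_t(h(e_s))\ne0$.
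\end{proof}

\begin{center}\textbf{Proof of Theorem \ref{main3}}\end{center}

Clearly (ii) implies (i), and we have seen that (i) implies (iii). Assume (iii), and let $c$ be a witness. It remains a witness in every generic extension. Indeed, consider the finite sequences which satisfy the invariance equations as far as they are defined and have $p_0\nleq p_1$. They form a tree with no infinite branch, which has an ordinal rank function in $V$.

Call a pair $(x,\varepsilon)\in P\times2$ \emph{marked} if $\varepsilon=1$. Let $T_p$ be the tree of finite sequences from $P\times2$ in which every marked entry $(x,1)$ has $x\le p$. If $s$ has no marked entry, put $\ell(s)=0$. Otherwise $s$ ends with a unique block $(x_0,1),(x_1,0),\dots,(x_m,0)$, and we put
\[
\ell(s)=1+2m+c(x_0,\dots,x_m).
\]
Let $A_p=G(T_p)$. The labels do not depend on $p$, so $p\le q$ implies $A_p\subseteq A_q$.

Suppose that $h:A_p\to A_q$ is a non-zero homomorphism in a generic extension, and choose $s\to_ht$. Put $p_0=p$. Repeated use of Lemma \ref{tree} gives $p_1,p_2,\dots$ such that for every $m$
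\[
s\cat\langle(p_0,1),(p_1,0),\dots,(p_m,0)\rangle\ \to_h\
t\cat\langle(p_1,1),(p_2,0),\dots,(p_{m+1},0)\rangle .
\]
At each step we append on the left the element of $P$ just obtained on the right. The marks on the right are as shown because the label determines the position of the last mark. Equality of the labels also shows that $\langle p_n:n<\omega\rangle$ is $c$-invariant. Hence $p=p_0\le p_1$, while $p_1\le q$ by the definition of $T_q$. This proves (ii).

\begin{center}\textbf{Proof of Theorem \ref{main1}(b)}\end{center}

It suffices to find a sequence $\langle p_\alpha:\alpha<\lambda\rangle$ in a tame quasi-order with no ascending set of size $\chi$. For then the relation ``$\alpha\le\beta$ and $p_\alpha\le p_\beta$'' is a partial order on $\lambda$ with no chain of size $\chi$. It is tame by Lemma \ref{tame}, and Theorem \ref{main3}(ii) supplies the groups.

If $r(\chi)=\chi$, any sequence will do. If $\chi\le\kappa$, enumerate an antichain of size $\lambda<\kappa$; it is tame by Lemma \ref{tame}(c).

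Suppose that $\chi>\kappa$ is not closed. Choose $\mu$ and an infinite $\theta<\kappa$ with $\kappa\le\mu<\chi\le\mu^\theta$. By (\ref{arith}) we may increase $\theta$ so that $\mu^\theta=\chi^\theta=\chi^{<\kappa}\ge\lambda$. Take any one-one sequence of length $\lambda$ in the product of $\theta$ copies of $\mu$. Along an ascending set of order type $\mu^+$, each coordinate would be eventually constant, and hence so would the sequence. So there is no such set, and $\mu^+\le\chi$.

Finally, suppose that $\chi$ is closed and $\rho=\cf\chi$ is not. Then $\rho\ne\kappa$. By the cases already treated, there is a sequence $\langle q_i:i<\rho\rangle$ in a tame quasi-order with no ascending set of size $\rho$. Divide $\chi$ into $\rho$ consecutive bounded intervals, and let $p_\alpha=q_i$ on the $i$th interval. A subset of $\chi$ of size $\chi$ meets $\rho$ of the intervals, and so is not ascending. Since $\lambda\le\chi$, the proof is complete.

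\section{Ascending unions}

It remains to prove Theorem \ref{main4}.

\begin{center}\textbf{Proof of (a)}\end{center}

By Lemma \ref{chain} we may assume that $A_\nu\preceq A_\mu$ for all $\nu<\mu<\kappa$. Let $Q$ be the set of pairs $x=(\nu,\bar a)$, where $\bar a$ is a finite tuple from $A_\nu$, with the tame quasi-order induced by $\preceq$. Write $\nu(x)=\nu$. For each $\mu<\kappa$, fewer than $\kappa$ elements $x$ have $\nu(x)<\mu$.

We define decreasing clubs $C_\xi\subseteq\kappa$ $(\xi<\kappa)$, starting with $C_0=\kappa$ and taking intersections at limits. Given $C_\xi$, choose for each $x\in Q$ a basis $B_x$ of
\[
\{y\in Q:x\preceq y\text{ and }\nu(x)<\nu(y)\in C_\xi\}.
\]
Let $C_{\xi+1}$ be the set of $\mu\in C_\xi$ such that $\nu(z)<\mu$ whenever $\nu(x)<\mu$ and $z\in B_x$. This gives an interpolation property:

\begin{quote}
$(*)$ If $x\preceq y$ and $\nu(x)<\nu(y)\in C_{\xi+1}$, then there is $z$ with $x\preceq z\preceq y$, $\nu(x)<\nu(z)<\nu(y)$ and $\nu(z)\in C_\xi$.
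\end{quote}

Pass to a generic extension in which $\kappa$ is countable. An \emph{approximation} consists of a finite set $F\subseteq\kappa$ containing $0$, strictly increasing indices $\nu_\xi\in C_\xi$ and finite sets $D_\xi\subseteq A_{\nu_\xi}$ for $\xi\in F$, and commuting maps $g_{\xi\zeta}:D_\xi\to D_\zeta$ for $\xi<\zeta$ in $F$. We require each $g_{\xi\zeta}$ to extend to an embedding $A_{\nu_\xi}\to A_{\nu_\zeta}$.

Any element of $A_{\nu_\xi}$ can be added to $D_\xi$: extend the maps between consecutive members of $F$ to embeddings, and add the successive images to the later sets. Any new $\xi<\kappa$ can also be added to $F$. If $\xi>\max F$, choose a large enough $\nu_\xi\in C_\xi$ and use any embedding of $A_{\nu_{\max F}}$ in $A_{\nu_\xi}$. If $\xi$ lies between consecutive members $\eta<\zeta$ of $F$, let $\bar a$ enumerate $D_\eta$, and apply $(*)$ to $x=(\nu_\eta,\bar a)$ and $y=(\nu_\zeta,g_{\eta\zeta}\bar a)$. The resulting $z$ supplies $\nu_\xi$, $D_\xi$ and a factorization of $g_{\eta\zeta}$. The two factors extend to embeddings by Lemma \ref{abs}(a).

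There are only countably many ordinals and group elements to add. So the union of a suitable $\omega$-sequence of approximations is a commuting system of embeddings $A_{\nu_\xi}\to A_{\nu_\zeta}$ $(\xi<\zeta<\kappa)$. The images of the groups in its direct limit form the required ascending union.

\begin{center}\textbf{Proof of (b)}\end{center}

For $\gamma<\kappa$ let $c_\gamma$ be a witness for the antichain $(\gamma,=)$. Let $T_\nu$ consist of the empty sequence and all finite sequences from $\kappa$ beginning with $\nu$. Label $s$ by a natural number coding the following finite information: the order and equality relations among its entries, and the values $c_{s(i)}(s(k),\dots,s(k+m))$ for all $i,k,m$ such that $s(k),\dots,s(k+m)<s(i)$. Put $A_\nu=G(T_\nu)$. We claim:

\begin{quote}
$(**)$ Let $\nu\ne\mu$, let $h:A_\nu\to A_\mu$ be a homomorphism in a generic extension, and let $s\to_ht$. Then $s(i)\le t(i)$ for all $i<|s|$, and the inequality is strict if $s(i)>\nu$.
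\end{quote}

Given $k<|s|$, put $y_0=s(k)$. Lemma \ref{tree} gives $y_1,y_2,\dots$ with
\[
s\cat\langle y_0,\dots,y_m\rangle\to_ht\cat\langle y_1,\dots,y_{m+1}\rangle
\]
for all $m$. The labels show that $y_1=t(k)$, and that $y_m>y_{m+1}$ implies $y_{m+1}>y_{m+2}$. So $s(k)\le t(k)$. Now suppose that $s(i)=t(i)=\gamma>\nu$, and take $k=0$. The labels show that all the $y_m$ are below $\gamma$ and form a $c_\gamma$-invariant sequence. Hence $\nu=y_0=y_1=\mu$, a contradiction. This proves $(**)$.

An ascending union of length $\omega+1$ would give, in a generic extension, distinct indices $\nu_n$ $(n<\omega)$ and $\gamma$, and embeddings
\[
g_n:A_{\nu_n}\to A_{\nu_{n+1}},\qquad h_n:A_{\nu_n}\to A_\gamma,\qquad\text{with }h_n=h_{n+1}g_n .
\]
Since $h_n(e_\emptyset)\ne0$, Lemma \ref{tree} shows that every $s\in T_{\nu_n}$ satisfies $s\to_{h_n}u$ for some $u$. In particular $\langle\nu_n\rangle\to_{h_n}\langle\gamma\rangle$, so $\nu_n<\gamma$ by $(**)$. Put
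\[
\beta_n=\min\{u(i):s\to_{h_n}u,\ i<|s|,\ s(i)=\gamma\},
\]
and choose $s,u,i$ attaining this minimum. The maps extend $\mathbb Q$-linearly and $h_n=h_{n+1}g_n$, so there is $t$ with $s\to_{g_n}t\to_{h_{n+1}}u$. By $(**)$, $t(i)>\gamma$. By Lemma \ref{tree} there is $y$ with $t\cat\langle\gamma\rangle\to_{h_{n+1}}u\cat\langle y\rangle$, and the labels give $y<u(i)$. Thus $\beta_{n+1}<\beta_n$ for every $n$, which is impossible. This completes the proof of Theorem \ref{main4}.

\end{document}
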